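\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\ph}{\varphi}

\begin{document}

\begin{center}
{\Large\bf Non--Singular Cosmologies with Horizons in M--theory}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In the scenario of Cornalba and Costa the Big--Bang of an open universe is a horizon, but in more than two dimensions a time--like singularity lies behind it. We prove that a large class of scalar potentials admits solutions with such horizons that are analytic, geodesically complete and free of closed causal curves. The potential needs no tuning. Depending on its sign, the universe either expands forever or goes through an infinite sequence of cycles. Both M--theory models of Cornalba and Costa enter this class when the fermions are antiperiodic on the internal torus and the Casimir energy is added to the potential. With $N$ units of seven--form flux we obtain complete four--dimensional cyclic universes in which, uniformly over space--time, the torus is larger than the Planck length by a factor $N^{2/3}$ and smaller than the curvature radius by a factor $N^3$. With four--form flux we obtain complete, globally hyperbolic universes with the late--time behaviour of the original proposal, although without a large parameter to control corrections.
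\end{abstract}

\section{Introduction}

Followed back in time, an expanding universe reaches a moment at which its scale factor vanishes. When the spatial sections are open this moment can be a regular light cone, through which space--time continues. Whether anything is gained for the singularity problem depends on what lies on the other side.

Cornalba and Costa \cite{CC} realized this idea in flux compactifications of string and M--theory on flat manifolds. Their solutions have a collapsing and an expanding region, both called region $I$, joined across horizons by an intermediate region $II$. In two dimensions the geometry lifts to a smooth orbifold with closed time--like curves. In higher dimensions they found numerically that region $II$ ends on a curvature singularity. They asked whether another potential could give a completely smooth solution, and reported that their attempts met a fine--tuning problem.

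The singularities of such geometries were later interpreted as orientifolds or other objects of negative tension \cite{CCK,BQRTZ}. Smooth S--branes were obtained by giving up homogeneity and isotropy \cite{Wang,TZBQ}. Smooth geometries that keep these symmetries are familiar from vacuum decay \cite{CdL}, which starts from a metastable vacuum (see \cite{DST} for a recent proposal in M--theory), and from the related oscillating instantons \cite{HW,BFL,LLY}. The work closest to ours is that of Carroll, Johnson and Randall \cite{CJR}, who constructed non--singular solutions numerically for flux on a sphere. Those that expand forever need a positive cosmological constant in the higher dimensional theory, which M--theory does not have. Without it they found a smooth recollapsing universe. There the internal sphere is as large as the curvature radius, so the cosmology is not effectively lower dimensional.

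In this paper we prove an existence and completeness theorem for a general class of potentials, and use it to remove the singularity in the toroidal M--theory compactifications of \cite{CC}. The only ingredient added is the Casimir energy of the massless eleven--dimensional fields. In the four--dimensional model this gives a rolling, homogeneous and isotropic cosmology that is geodesically complete and has a parametric separation between the Planck, Kaluza--Klein and curvature scales. We know of no earlier solution in string or M--theory with these properties. In the seven--dimensional model, and in a four--dimensional variant of it, we obtain the smooth, eternally expanding universe asked for in \cite{CC}. The theorem also proves the existence of classical solutions of the kind seen numerically in \cite{CJR}.

Several ingredients are borrowed. The potentials generated by flux and Casimir energy, and their static critical points, are those of \cite{DDMT,BM,ABBM}. The threshold for oscillations is the one found in \cite{HW}. Locating regular solutions by counting oscillations goes back at least to \cite{BFL}, and reflection about a turning point is used in \cite{LLY}. What we add is an a priori bound that makes the shooting argument work for potentials that run away, the proofs of the asymptotics and of geodesic completeness, and the M--theory cosmologies. Throughout, a solution means an exact solution of the two--derivative equations with the stated potential. We do not claim stability.

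Section 2 constructs the solutions region by region. Section 3 assembles the regions and proves completeness. Section 4 contains the string and M--theory examples and their range of validity. In section 5 we discuss what remains open.

\section{Cosmological Solutions with Two Horizons}

\subsection{The action and basic ansatz}

Let $d\ge2$ and $K=d(d-1)$. We consider
\begin{equation}
S=\frac1{2\kappa^2}\int d^{d+1}x\sqrt{-g}\left[R-\frac12(\partial\ph)^2-V(\ph)\right],
\label{action}
\end{equation}
with $\ph=\ph(t)$ and
\begin{equation}
I:\ \ ds^2=-dt^2+a^2(t)\,ds^2(H_d)\ ,\qquad
II:\ \ ds^2=dt^2+a^2(t)\,ds^2(dS_d)\ .
\end{equation}
Set $U=V$ in region $I$ and $U=-V$ in region $II$. In both regions the field equations are
\begin{align}
\frac{d}{dt}\left(a^d\dot\ph\right)&=-a^d\,U'(\ph)\ ,\label{scalar}\\
\frac{\ddot a}{a}&=\frac UK-\frac{\dot\ph^2}{2d}\ ,\label{acc}\\
\dot a^2&=1+\frac{a^2\rho}{K}\ ,\qquad \rho\equiv\frac12\dot\ph^2+U\ .\label{fried}
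\end{align}
The first equation gives
\begin{equation}
\dot\rho=-d\,\frac{\dot a}{a}\,\dot\ph^2\ ,
\label{rhodot}
\end{equation}
and the first two imply that $\dot a^2-a^2\rho/K$ is constant. A horizon at $t=0$ corresponds to
\begin{equation}
a=0\ ,\qquad \dot a=1\ ,\qquad \ph=\ph_0\ ,\qquad \dot\ph=0\ ,
\label{bc}
\end{equation}
so that (\ref{fried}) holds automatically.

We take $V=\pm P$, where the real analytic function $P$ is a hill with an exponential tail:
\begin{itemize}
\item[(i)] There are $\ph_-<\ph_*$ such that $P(\ph_-)=0$, $P'>0$ on $(\ph_-,\ph_*)$ and $P'<0$ on $(\ph_*,\infty)$.
\item[(ii)] $P=e^{-c\ph}\,[B+\delta(\ph)]$ with $B>0$ and $c>\sqrt{2/(d-1)}$, where $\delta$, $\delta'$ and $\delta''$ decay exponentially as $\ph\to\infty$.
\end{itemize}
In particular $P>0$ for $\ph>\ph_-$. Define the finite numbers
\begin{equation}
\mu=-K\,\frac{P''(\ph_*)}{P(\ph_*)}\ ,\qquad
\bar c=\sup_{\ph\ge\ph_*}\frac{|P'|}{P}\ .
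\end{equation}
Sections 2 and 3 prove the following statement.

\medskip
\noindent{\bf Theorem.} {\it For every integer $j\ge1$ with
\begin{equation}
2j\,(2j+d)<\mu
\label{cond}
\end{equation}
there is a horizon value $\ph_0=\ph_j\in(\ph_*,\ph_*+K\bar c\,]$ for which both $V=P$ and $V=-P$ have an analytic, geodesically complete solution without closed causal curves. On it $\ph>\ph_-$ everywhere, and $\ph$ crosses $\ph_*$ exactly $2j$ times between neighbouring horizons.

For $V=P$ the space--time is globally hyperbolic, with Cauchy surface $S^d$. Two collapsing and two eternally expanding regions $I$ are joined by one region $II$.

For $V=-P$ the space--time is periodic in time. Each region $I$ expands from one horizon and collapses to the next, and consecutive regions $I$ are joined by an unbounded region $II$.}

\medskip
We call these the eternal and the cyclic solutions. Changing the sign of $V$ exchanges the equations of regions $I$ and $II$. Both solutions are therefore made of the same two pieces: a bounded region with $U=-P$ and an unbounded region with $U=P$.

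\subsection{Crossing a horizon}

Write $z=t^2$, $a=t f(z)$, $\ph=h(z)$ and $\dot\ph=t\,p(z)$. Equations (\ref{scalar}) and (\ref{acc}), with the conditions (\ref{bc}), become
\begin{equation}
\begin{aligned}
p(z)&=-f(z)^{-d}\int_0^1x^d f^d\,U'(h)\,dx\ ,\qquad
h(z)=\ph_0+z\int_0^1x\,p\,dx\ ,\\
f(z)&=1+z\int_0^1x(1-x)\,f\left[\frac{U(h)}K-\frac{x^2z\,p^2}{2d}\right]dx\ ,
\end{aligned}
\label{int}
\end{equation}
where the functions under the integrals are evaluated at $x^2z$. Eliminate $p$ with the first equation. Because of the explicit factors of $z$, the other two define a contraction on a ball around $(f,h)=(1,\ph_0)$ in the space of bounded holomorphic functions on a small disc. The solution thus exists, is unique, and is analytic in $z$ and $\ph_0$. The system is invariant under $(z,p,U)\to(-z,-p,-U)$. Hence the solution with $U=V$ describes region $I$ for $z=t^2>0$ and region $II$ for $z=-t^2<0$.

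Let $X$ be a point of Minkowski space $\mathbb R^{1,d}$, and relate $u=X\cdot X$ to $z$ by
\begin{equation}
u=-z\,\exp\int_0^z\left(\frac1{f(z')}-1\right)\frac{dz'}{z'}\ .
\end{equation}
Then $r=\sqrt{|u|}$ obeys $dr/r=dt/a$. The Minkowski metric is $-dr^2+r^2ds^2(H_d)$ inside the light cone and $dr^2+r^2ds^2(dS_d)$ outside it, so in both regions
\begin{equation}
ds^2=F(u)\,dX\cdot dX\ ,\qquad F=\frac{a^2}{r^2}=-\frac zu\,f^2\ .
\label{chart}
\end{equation}
Since $du/dz=-1$ at $z=0$, both $F$ and $\ph$ are analytic in $u$ near $u=0$, with $F(0)=1$. The solution is therefore analytic on the whole cone $X\cdot X=0$, including its tip, and the field equations hold there by continuity.

\subsection{The bounded region}

Take $U=-P$ and $\ph_0\ge\ph_*$. As long as $\dot a>0$, equation (\ref{rhodot}) gives
\begin{equation}
P(\ph)\ge P(\ph_0)+\tfrac12\dot\ph^2\ .
\label{trap}
\end{equation}
So $\ph$ stays in a compact subinterval of $(\ph_-,\ph_0]$ and $\dot\ph$ is bounded. By (\ref{acc}), $H=\dot a/a$ obeys $\dot H\le-H^2-P(\ph_0)/K$. Thus $a$ reaches a first maximum $a_m$ at a finite $t_m$. There $\ddot a<0$, so $t_m$ depends smoothly on $\ph_0$.

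Suppose that $\dot\ph(t_m)=0$ as well. By uniqueness the solution is then symmetric under $t\to2t_m-t$, and it ends on a second regular horizon at $t=2t_m$. We must show that this happens for some $\ph_0>\ph_*$.

Let $y=\ph-\ph_*$. For $\ph_0>\ph_*$ the pair $(y,\dot y)$ never vanishes, since otherwise (\ref{scalar}) would give $y\equiv0$. Define a continuous angle $\theta(t)$ by
\begin{equation}
\tan\theta=-\dot y/y\ ,\qquad\theta(0)=0\ ,
\end{equation}
and let $\Theta(\ph_0)=\theta(t_m)$. This is a continuous function of $\ph_0$. At a zero of $y$ we have $\dot\theta=1$, so odd multiples of $\pi/2$ are crossed only upwards. Consequently $\Theta=j\pi$ means that $\dot\ph(t_m)=0$ and that $y$ has exactly $j$ zeros in $(0,t_m)$. We now estimate $\Theta$ at the two ends of the range of $\ph_0$.

Consider first $\ph_0\to\ph_*$. Then $a\to L\sin x$, where $x=t/L$ and $L^2=K/P(\ph_*)$, and $t_m\to\pi L/2$. By smooth dependence on $\ph_0$, the ratio $y/(\ph_0-\ph_*)$ converges, with its derivative, to the regular solution of
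\begin{equation}
\left(\sin^d\!x\;w_x\right)_x+\mu\,\sin^d\!x\;w=0\ ,\qquad w(0)=1\ .
\label{lin}
\end{equation}
The angle $\vartheta$ defined by $\tan\vartheta=-\sin^d\!x\;w_x/w$ passes through multiples of $\pi/2$ together with the limit of $\theta$. Differentiating (\ref{lin}) with respect to $\mu$ gives the Sturm identity
\begin{equation}
\frac{\partial\vartheta}{\partial\mu}=
\frac{\int_0^x\sin^d\!x'\;w^2\,dx'}{w^2+\sin^{2d}\!x\;w_x^2}>0\ .
\end{equation}
For $\mu=2j(2j+d)$, $w$ is proportional to the Gegenbauer polynomial $C^{(d/2)}_{2j}(\cos x)$. It has $j$ zeros in $(0,\pi/2)$ and $w_x(\pi/2)=0$, so $\vartheta(\pi/2)=j\pi$. Under condition (\ref{cond}) we conclude that
\begin{equation}
\Theta(\ph_0)>j\pi\qquad\text{for $\ph_0$ close to $\ph_*$}\ .
\label{near}
\end{equation}

Next consider large $\ph_0$. We show that the field can move only a bounded distance before $t_m$, wherever it starts on the tail. By (\ref{fried}), $\rho(t_m)=-K/a_m^2$, and $\rho$ is not smaller than this at earlier times. Therefore
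\begin{equation}
\dot a^2\ge1-a^2/a_m^2\ .
\label{adot}
\end{equation}
Since $a$ is increasing and $d\ge2$, it follows for $0<s<t_m$ that
\begin{equation}
a(s)^{d-1}\int_s^{t_m}\frac{dt}{a^d}
\ \le\ a(s)\int_{a(s)}^{a_m}\frac{da}{a^2\sqrt{1-a^2/a_m^2}}
\ =\ \sqrt{1-\frac{a(s)^2}{a_m^2}}\ \le\ 1\ .
\label{green}
\end{equation}
Assume that $\ph\ge\ph_*$ on $[0,t_1]$, with $t_1\le t_m$. We integrate (\ref{scalar}) twice, exchange the order of integration and use (\ref{green}). Together with $aP\le-K\ddot a$, which follows from (\ref{acc}), this gives
\begin{equation}
|\ph(t_1)-\ph_0|\le\int_0^{t_1}a\,|P'|\,ds
\le\bar c\int_0^{t_1}aP\,ds
\le K\bar c\,\left[1-\dot a(t_1)\right]\le K\bar c\ .
\label{bound}
\end{equation}
If $\ph_0>\ph_*+K\bar c$ the field cannot reach $\ph_*$ by the time $t_m$, and so $\Theta(\ph_0)<\pi/2$.

Comparing with (\ref{near}), the intermediate value theorem gives $\ph_j\in(\ph_*,\ph_*+K\bar c\,]$ with $\Theta(\ph_j)=j\pi$. The corresponding solution joins two regular horizons, has $\ph=\ph_j$ on both, and crosses $\ph_*$ exactly $2j$ times. Both horizons lie on the side of the tail, which is what makes the regions beyond them regular.

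This disposes of the fine--tuning met in \cite{CC}. Of the two conditions at the second horizon, the one on $\dot a$ follows from (\ref{fried}). The one on $\dot\ph$ fixes an integration constant and places no constraint on the couplings.

\subsection{The unbounded region}

Now take $U=P$ and $\ph_0>\ph_*$. By (\ref{scalar}), $a^d\dot\ph$ increases, so $\ph$ moves monotonically down the tail. We have $0<\rho\le P(\ph_0)$, and hence $1\le\dot a^2\le1+a^2P(\ph_0)/K$. The solution therefore exists for all $t$, and $H$ is bounded at large $t$. If $\ph$ had a finite limit, $-P'$ would be bounded below by a positive constant. Equation (\ref{scalar}) would then bound $\dot\ph$ away from zero at large $t$, a contradiction. So $\ph\to\infty$.

For a pure exponential the late--time attractor is well known \cite{Halliwell}. To establish it for the potentials (ii), let $d\eta=dt/a$ and $e^q=a^2e^{-c\ph}$. Equations (\ref{scalar})--(\ref{fried}) give
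\begin{equation}
\left[\partial_\eta^2+(d-1)\,\dot a\,\partial_\eta\right]\log a=d-1+\frac{a^2P}{d-1}\ ,\qquad
\left[\partial_\eta^2+(d-1)\,\dot a\,\partial_\eta\right]\ph=-a^2P'\ .
\end{equation}
With $\gamma=c^2-2/(d-1)>0$, these combine into the equation of a damped oscillator,
\begin{equation}
q_{\eta\eta}+(d-1)\,\dot a\,q_\eta=2(d-1)-m(\ph)\,e^q\ ,\qquad
m=\gamma(B+\delta)-c\,\delta'\ .
\label{toda}
\end{equation}
Here $m\to\gamma B$, and $m'$ is integrable at infinity. Let
\begin{equation}
{\cal E}=\tfrac12q_\eta^2+m\,e^q-2(d-1)\,q+{\cal E}_0\ ,
\end{equation}
with the constant ${\cal E}_0$ chosen so that ${\cal E}\ge\frac14\gamma Be^q$ at large $\ph$. Then
\begin{equation}
{\cal E}_\eta=-(d-1)\,\dot a\,q_\eta^2+m'\ph_\eta\,e^q
\le-(d-1)\,q_\eta^2+\frac{4}{\gamma B}\,|m'|\,\ph_\eta\,{\cal E}\ .
\end{equation}
Since $\ph$ is monotonic, $\int|m'|\ph_\eta\,d\eta$ is finite. Gronwall's inequality shows that ${\cal E}$ is bounded. Hence $q$, $q_\eta$ and $a^2P$ are bounded, and $\int q_\eta^2\,d\eta<\infty$.

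The constraint (\ref{fried}) reads
\begin{equation}
K\dot a^2=K+\frac{(2\dot a-q_\eta)^2}{2c^2}+a^2P\ .
\label{con2}
\end{equation}
As $K>2/c^2$, it bounds $\dot a$, and therefore $\eta\to\infty$. By (\ref{toda}), $q_{\eta\eta}$ is bounded, so the square integrable function $q_\eta$ tends to zero. Integrating (\ref{toda}) over unit intervals of $\eta$ now gives $m\,e^q\to2(d-1)$, that is $a^2P\to2(d-1)/\gamma$. Inserting this in (\ref{con2}), and using $c\,a\dot\ph=2\dot a-q_\eta$, we find
\begin{equation}
\dot a^2\to a_0^2=\left[1-\frac{2}{c^2(d-1)}\right]^{-1},\qquad
t\,\dot\ph\to\frac2c\ ,\qquad t^2P\to\frac{2(d-1)}{c^2}\ .
\label{asym}
\end{equation}
These are the late--time asymptotics of \cite{CC}, whose parameter $\beta$ equals $1/c^2$.

\section{Global Structure}

\subsection{Closed time--like curves?}

The integral $\int dt/a$ diverges at the far end of both regions. The chart (\ref{chart}) therefore extends to all of $\mathbb R^{1,d}$, with the bounded region on one side of the light cone and the unbounded region on the other. Rescale $X$ so that $t_m$ corresponds to $|u|=1$. The symmetry $t\to2t_m-t$ of the bounded region becomes the inversion $X\to X/|u|$.

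Embed the chart conformally in the Einstein cylinder $\mathbb R\times S^d$, with time $T$ and polar angle $\chi$:
\begin{equation}
X^0=\frac{\sin T}{\cos T+\cos\chi}\ ,\qquad
|\vec X|=\frac{\sin\chi}{\cos T+\cos\chi}\ ,\qquad
u=\frac{\cos T-\cos\chi}{\cos T+\cos\chi}\ .
\end{equation}
Its image is the diamond ${\cal D}=\{|T|+\chi<\pi\}$, and the fields are even in $T$.

For $V=P$ the bounded region is $u>0$, where the inversion acts as $\chi\to\pi-\chi$. The diamond and its image under this reflection overlap exactly in that region, and the fields agree on the overlap. We obtain an analytic solution on the union
\begin{equation}
{\cal M}_{\rm eternal}=\left\{\,|T|<\max(\chi,\pi-\chi)\,\right\}.
\label{Met}
\end{equation}
For $V=-P$ the bounded regions are the two cones $u<0$. On the future cone the inversion acts as $T\to\pi-T$. This cone is the overlap of ${\cal D}$ with its translate by $\pi$ in $T$. The translation is the composition of $T\to\pi-T$ and $T\to-T$, so again the fields agree. Translates that differ by $2\pi$ or more are disjoint, and we obtain an analytic solution on
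\begin{equation}
{\cal M}_{\rm cyclic}=\bigcup_{k\in\mathbb Z}\left\{\,|T-k\pi|+\chi<\pi\,\right\}.
\label{Mcy}
\end{equation}

The sets (\ref{Met}) and (\ref{Mcy}) are the Carter--Penrose diagrams. In both cases $T$ increases strictly along future directed causal curves, so no such curve can close.

In the eternal case, $|T|-\max(\chi,\pi-\chi)$ does not increase along a causal curve followed towards $T=0$. Every inextendible causal curve thus meets the sphere $T=0$, which is a Cauchy surface. The antipodal map of $S^d$ is an isometry without fixed points. The quotient by it has one collapsing, one intermediate and one expanding region, as in \cite{CC}, and no singularity.

\subsection{Geodesic completeness}

We prove completeness directly for the uplifted metrics
\begin{equation}
d\hat s^2=e^{-2\xi\ph}\,ds^2+b^2\,ds^2(Y)\ ,\qquad b=e^{\zeta\ph}\ ,\qquad
0\le\xi<\frac c2\ ,\quad\zeta\ge0\ ,
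\label{lift}
\end{equation}
with $Y$ a compact Riemannian manifold. The $(d+1)$--dimensional metric is the case where $\xi=0$ and $Y$ is a point. Put $A=a\,e^{-\xi\ph}$ and $d\tau=e^{-\xi\ph}dt$. By (\ref{asym}), $A$ and $\tau$ grow like $t^{1-2\xi/c}$ in the unbounded region. Also $b$ is bounded below, because $\ph>\ph_-$.

Away from the horizons, a geodesic with affine parameter $s$ and squared velocity $\epsilon$ satisfies
\begin{equation}
\mp\left(\frac{d\tau}{ds}\right)^2+\frac{\Pi}{A^2}+\frac{J^2}{b^2}=\epsilon\ ,
\label{geo}
\end{equation}
with the upper sign in region $I$. Here $J$ is the conserved norm of the momentum along $Y$. Up to a sign, $\Pi$ is the quadratic Casimir of the conserved $SO(1,d)$ charges, so $|\Pi|$ is the same in all regions. It follows that $|d\tau/ds|$ is bounded wherever $A$ is bounded below.

Suppose that the geodesic is defined for $0\le s<s_1<\infty$. Every point of space--time lies in a chart (\ref{chart}) in which it is either on the unbounded side or has $|u|\le1$. To leave that chart through the bounded side the geodesic must cross the band $1\le|u|\le2$. By (\ref{geo}) this takes at least a fixed amount of affine parameter. For $s$ close to $s_1$ the geodesic therefore stays in one chart, with $|u|\le2$ on the bounded side. On the unbounded side (\ref{geo}) keeps $\tau$ finite. Hence $u$ remains in a compact interval.

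It remains to exclude that $X$ escapes to infinity at bounded $u$, for instance along the horizon. Let $W=e^{-2\xi\ph}F$ and $d\sigma=ds/W$. With this parameter the motion is generated by the Hamiltonian $\frac12[p\cdot p-Q(u)]$, where $Q=W(\epsilon-J^2/b^2)$. Thus
\begin{equation}
\frac{d^2X}{d\sigma^2}=Q'(u)\,X\ .
\end{equation}
On a compact interval of $u$ the functions $W$, $1/W$ and $Q'$ are bounded. We then have a linear equation with a bounded coefficient on a finite range of $\sigma$, so $X$ and $dX/ds$ stay bounded. The velocity along $Y$ is bounded too. The geodesic remains in a compact subset of the tangent bundle and extends beyond $s_1$.

This holds for time--like, null and space--like geodesics, and completes the proof of the theorem.

\section{String and M--theory Cosmologies}

\subsection{Flux and Casimir energy}

Compactify on an $n$--dimensional manifold $Y$ of size $\ell=\ell_0e^\lambda$,
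\begin{equation}
d\hat s^2=e^{-\frac{2n}{d-1}\lambda}\,ds^2+\ell^2\,ds^2(Y)\ ,\qquad
\ph=\sqrt{\frac{2n(n+d-1)}{d-1}}\;\lambda\ .
\label{KK}
\end{equation}
An energy density $\varrho(\ell)$ leads to the action (\ref{action}) with $V=2\kappa_D^2\,e^{-2n\lambda/(d-1)}\varrho$, where $D=d+1+n$. Suppose that $\varrho$ has two terms of opposite sign, proportional to $\ell^{-w_1}$ and $\ell^{-w_2}$ with $1\le w_1<w_2$. Choosing $\ell_0$ to be the size at which they cancel, we have $V=\pm P$ with
\begin{equation}
P=B\left(e^{-c_1\ph}-e^{-c_2\ph}\right),\qquad
c_i=\frac{(d-1)w_i+2n}{\sqrt{2n(n+d-1)(d-1)}}\ .
\label{two}
\end{equation}
The sign is that of the term which dominates at large $\ell$.

Conditions (i) and (ii) hold with $\ph_-=0$ and $c=\bar c=c_1$, because $(d-1+2n)^2>4n(n+d-1)$. The metric (\ref{KK}) has the form (\ref{lift}), and $w_1>0$ gives $\xi<c_1/2$. From $P''+(c_1+c_2)P'+c_1c_2P=0$ we get
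\begin{equation}
\mu=Kc_1c_2=\frac{d\,[(d-1)w_1+2n]\,[(d-1)w_2+2n]}{2n(n+d-1)}\ .
\label{mu}
\end{equation}
Condition (\ref{cond}) thus involves only the dimensions and the exponents, and not the coefficients of the two terms. Every solution it provides is complete in $D$ dimensions and has $\ell>\ell_0$ everywhere.

Now take M--theory, with $2\kappa_{11}^2=(2\pi)^8l_p^9$, on a cubic torus $T^n$ of side $\ell$. Put $N$ units of the four--form $G_4$, or of its dual $G_7$, through each of $\nu$ coordinate cycles. The energy densities are
\begin{equation}
\varrho_4=\frac{\nu N^2}{8\pi^2\,l_p^3\,\ell^8}\ ,\qquad
\varrho_7=\frac{8\pi^4\,\nu N^2\,l_p^3}{\ell^{14}}\ .
\end{equation}
The two M--theory models of \cite{CC} are $G_7$ on $T^7$ and $G_4$ on $T^4$, both with $\nu=1$. We also consider $G_4$ on $T^7$ proportional to the standard $G_2$--invariant four--form, which has $\nu=7$. Each index occurs in four of its seven terms, and no two terms share three indices, so its stress tensor is isotropic. In all three cases $G_4$ is closed and co--closed and $G_4\wedge G_4=0$, so the form equations are satisfied.

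Let the gravitino be antiperiodic along every axis of the torus. By the method of images, a massless bosonic degree of freedom contributes $-\Gamma(\frac{11}2)/(2\pi^{11/2}|v|^{11})$ to the energy density for each non--zero lattice vector $v=\ell k$. A fermionic one contributes $-(-1)^{k_1+\dots+k_n}$ times this amount. The $128+128$ states of supergravity give \cite{DDMT,BM}
\begin{equation}
\varrho_C=-\frac{C_n}{\ell^{11}}\ ,\qquad
C_n=\frac{3780}{\pi^5}\sum_{k_1+\dots+k_n\ {\rm odd}}\frac1{|k|^{11}}\ >\ \frac{7560\,n}{\pi^5}\ .
\label{cas}
\end{equation}
By cubic symmetry this term does not source the shape of the torus either, and the reduction to the single field $\ph$ is consistent.

Equations (\ref{mu}) and (\ref{cond}) now give the first three rows of the following table. The last column is the number of distinct solutions guaranteed by the theorem. The other rows are discussed in section 4.4.
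\begin{center}
\begin{tabular}{llccccc}
\hline
$Y$ & flux & $d+1$ & $(w_1,w_2)$ & type & $\mu$ & solutions\\
\hline
$T^7$ & $G_7$ & 4 & $(11,14)$ & cyclic & 36 & 2\\
$T^4$ & $G_4$ & 7 & $(8,11)$ & eternal & 252 & 6\\
$T^7$ & $G_4$ & 4 & $(8,11)$ & eternal & $180/7$ & 1\\
\hline
$S^7$ & $G_7$ & 4 & $(2,14)$ & cyclic & 18 & 1\\
$S^5$ & $F_5$ (IIB) & 5 & $(2,10)$ & cyclic & 32 & 1\\
$S^4$ & $G_4$ & 7 & $(2,8)$ & cyclic & 72 & 2\\
\hline
\end{tabular}
\end{center}

\subsection{A four--dimensional cyclic universe}

For $G_7$ on $T^7$ the Casimir energy dominates at large volume, and the critical point $\ph_*$ is the anti--de Sitter vacuum of \cite{DDMT}. The two scales of the problem are
\begin{equation}
\ell_0=\left(\frac{8\pi^4N^2}{C_7}\right)^{1/3}l_p\ ,\qquad
L_0\equiv B^{-1/2}=\left(\frac{\ell_0^{11}}{2\kappa_{11}^2C_7}\right)^{1/2}\propto N^{11/3}\,l_p\ .
\end{equation}
When $t$ and $a$ are measured in units of $L_0$ the equations do not contain $N$. The two solutions $j=1,2$ thus exist for every $N$. Each cycle lasts a time of order $L_0$, during which the torus oscillates $j$ times with a size of order $\ell_0$. In region $II$ the torus grows away from the horizon, whereas in \cite{CC} it shrinks to zero size.

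To check the validity of the approximations we bound the curvature of (\ref{KK}). In a frame adapted to the warped product, the components of the Riemann tensor are, up to signs,
\begin{equation}
\frac{A_{\tau\tau}}A\ ,\qquad\frac{A_\tau^2-1}{A^2}\ ,\qquad
\frac{A_\tau\ell_\tau}{A\ell}\ ,\qquad\frac{\ell_{\tau\tau}}\ell\ ,\qquad\frac{\ell_\tau^2}{\ell^2}\ .
\end{equation}
Let ${\cal R}$ be the largest of their absolute values. It is finite on the horizons, where $A$ is odd in $\tau$, $\ell$ is even and $A_\tau=1$. By (\ref{asym}) and the field equations, ${\cal R}=O(\tau^{-2})$ far out in region $II$, where $\tau^2$ grows like $L_0^2(\ell/\ell_0)^{11}$. There is then a constant $k_0$, independent of $N$, such that
\begin{equation}
{\cal R}\le\frac{k_0}{L_0^2}\left(\frac{\ell_0}{\ell}\right)^{11}
\end{equation}
on the whole space--time. The square of the field strength obeys a bound of the same form. Since $\ell>\ell_0$, we have uniformly
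\begin{equation}
\frac{l_p}{\ell}=O\big(N^{-2/3}\big)\ ,\qquad
\ell^2\,{\cal R}=O\big(N^{-6}\big)\ ,\qquad
l_p^2\,{\cal R}=O\big(N^{-22/3}\big)\ .
\end{equation}
At large $N$, wrapped branes are heavy everywhere and the curvature is small in Planck units. The torus is also much smaller than the curvature radius. This is the condition for using the flat space expression (\ref{cas}), and it makes the cosmology effectively four--dimensional.

The cubic torus has tachyonic shape moduli \cite{ABR}, but it can be replaced. On any flat seven--manifold the $G_7$ energy depends only on the volume, and the averaged Casimir energy is $-C/\ell^{11}$ with $C$ a function of the shape. At a stationary point of $C$ with $C>0$, the four--dimensional effective action again reduces to (\ref{two}) with $\mu=36$, and both cyclic solutions exist. This applies to the compactification on $T^7/\mathbb Z_2^3$ that was found in \cite{ABBM} to have no tachyons. Along our solutions the mass matrix of its shape moduli is a positive multiple of the one in the vacuum, so these moduli never become tachyonic.

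\subsection{Universes that expand forever}

With four--form flux the flux term dominates at large volume and the Casimir energy creates a hill. On $T^4$ its top is a de Sitter maximum of the kind described in \cite{BM}. The theorem gives six eternal solutions on $T^4$ and one on $T^7$.

In the expanding regions the Casimir term dies away, and (\ref{asym}) holds with $a_0^2=16/15$ on $T^4$ and $a_0^2=25/18$ on $T^7$. On $T^4$ we have $c^2=32/5$, which is the value of $\beta^{-1}$ in \cite{CC}. The asymptotic collapse and expansion are therefore those of the singular solution of that paper, while the intermediate region is smooth and spatially compact.

Here the size of the torus is bounded below by
\begin{equation}
\ell_0=\left(\frac{8\pi^2C_n}{\nu N^2}\right)^{1/3}l_p\ ,
\end{equation}
which is largest for $N=1$. The inequality in (\ref{cas}) then gives $\ell>19.8\,l_p$ on $T^4$ and $\ell>12.4\,l_p$ on $T^7$. The radius $\ell/2\pi$ comes down to a few Planck lengths in region $II$, and no parameter can make it larger. Whether the effective theory is reliable at such sizes is under debate \cite{BM,ABM,ABCV}. These are exact solutions for the one--loop potential, and the theorem survives any correction to the potential that preserves (i), (ii) and (\ref{cond}). We do not claim parametric control for them.

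\subsection{Classical solutions}

The negative term in the potential can also come from curvature. Let $Y$ be a sphere, or any compact Einstein manifold of positive curvature, with flux proportional to its volume form. The reduction to the volume mode is exact in eleven--dimensional and in type IIB supergravity \cite{Bremer}. We have $w_1=2$ and $w_2=2n$, so $\mu=2d^2$ and (\ref{cond}) becomes $2j<d$. This gives the last three rows of the table. It proves the existence and completeness of solutions of the kind found numerically in \cite{CJR}.

An eternal solution, by contrast, cannot be classical. To see this, let $V$ be arbitrary and consider a region with $U(\ph_0)<0$. While $\dot a>0$ we have $U\le\rho\le U(\ph_0)$, so $a$ reaches a maximum as in section 2.3, unless the solution ends first. Afterwards $\dot H=-a^{-2}-\dot\ph^2/(2d-2)$ keeps $\dot a$ negative, $\rho$ increases, and (\ref{adot}) holds again. The region therefore has finite extent in $t$. The same is true if $U(\ph_0)=0$ and $\ph$ is not constant, since $\rho$ is then negative for $t>0$.

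A non--flat universe that expands forever must thus have $V(\ph_0)>0$, and its region $II$ has finite width. If $\ph$ stays bounded there, then by (\ref{scalar}) the solution continues until $a$, and with it $A$, returns to zero. Write the $D$--dimensional Ricci tensor along the $dS_d$ directions as $\Lambda(\tau)$ times the metric. The warped product formula is
\begin{equation}
\left(A^{d-1}A_\tau\,\ell^n\right)_\tau=A^{d-2}\,\ell^n\left[\,d-1-A^2\Lambda\,\right].
\end{equation}
Classical supergravity obeys the strong energy condition, which means $\Lambda\le0$. Then $A_\tau>0$ throughout region $II$, and $A$ cannot return to zero. This is the argument of \cite{MN} applied to region $II$.

In a classical compactification of the form (\ref{KK}), eternal expansion therefore forces $\ph$ to be unbounded at a finite distance behind the horizon. This accounts for the singularity seen numerically in \cite{CC}. It also shows that the solutions of section 4.3 require a source, such as the Casimir energy, that violates the strong energy condition.

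\section{Conclusion: Is the Singularity Problem Solved?}

At the level of the background equations, the horizon scenario of \cite{CC} can be completed with neither singularities nor closed time--like curves in every dimension $d+1\ge3$. For potentials satisfying (i) and (ii), the inequality $\mu>2(d+2)$ is enough. Flux and Casimir energy on a torus satisfy it in M--theory. The resolution of the horizon problem proposed in \cite{CC} is retained, since all points of an expanding region have the tip of its light cone in their past.

Three limitations should be kept in mind. Firstly, the smooth solutions we found occur at special values of the scalar on the horizon, and we have no mechanism that selects them. Secondly, parametric control is available for the cyclic universes, whose energy density is negative, and not for those that expand forever. Neither is a realistic cosmology.

Thirdly, we have not studied perturbations. The eternal solutions continue to oscillating instantons, which typically have several negative modes \cite{BLL}. In the cyclic solutions the horizons are Cauchy horizons for the regions $I$. Classical perturbations may be amplified there, and so may the state dependent stress tensor of the light fields, which is not contained in (\ref{cas}). The compactification on $T^7/\mathbb Z_2^3$ at large $N$ is a natural place to study this question, since the background is smooth and weakly curved everywhere.

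\end{document}
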